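# Integration on the surreals and the axiom of global choice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Conway, Kruskal and Norton sought an explicit theory of integration on the surreal field $\mathbf{No}$. Costin, Ehrlich and Friedman constructed one for a class of Écalle–Borel transseriable functions. They also showed that on certain large spaces of entire functions no integral can be provably defined from real parameters.

We determine the logical strength of surreal integration relative to the axiom of choice for sets. An additive, positive integral obeying the substitution rule exists on the elementary functions if and only if the axiom of global choice holds. In that case one exists on all continuous functions. Thus the obstruction appears on a countable family of classical functions, and no set parameter removes it. Over ZFC, such an integral has a definition without parameters exactly when $V=\mathrm{HOD}$.

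We also show that excluding oscillation does not suffice for an explicit theory. There is an o-minimal expansion of the real exponential field by one smooth function whose germs cannot be evaluated linearly in $\mathbf{No}$ without producing a set of reals that lacks the Baire property.

## 1. Introduction

The program of Conway, Kruskal and Norton asks for explicit extensions of real functions to $\mathbf{No}$, and for an explicit integral of these extensions that obeys the rules of calculus [5, pp. 227–228]; see also [14]. Costin, Ehrlich and Friedman [7] carried it out for a class of transseriable functions. Costin and Ehrlich [6] revised and enlarged that construction, treating a wide class of resurgent functions without any form of choice.

Both papers also contain negative results. In [7, §§2.2–2.3] it is shown that a linear functional behaving like $\int_0^\omega$ on the entire functions, or on various spaces defined by growth conditions, yields a set of reals without the Baire property. These results leave two questions open.

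1. How much choice does surreal integration require, and is any required for the functions of elementary calculus? The spaces in [7] contain a function for each infinite sequence of signs, and the functionals in question become definable once a well-ordering of $\mathbb R$ is supplied.
2. Is there a choice-free theory for all non-oscillating functions? With choice, every Hardy field embeds in $\mathbf{No}$ [1].

Theorem 3 answers the first question exactly, relative to choice for sets. Theorem 6 answers the second in the negative.

### 1.1. Definitions and notation

As in [7], $\mathrm{NBG}^-$ is von Neumann–Bernays–Gödel class theory with no choice. AC is choice for sets, DC is dependent choice, and NBG is $\mathrm{NBG}^-$ with global choice. We write $\mathcal E$ for the ring of functions $\mathbb R\to\mathbb R$ that extend to entire functions.

Let $\mathcal K_0$ be the smallest ring of functions $\mathbb R\to\mathbb R$ such that

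- $1,x\in\mathcal K_0$;
- if $f\in\mathcal K_0$, then $\sin f,\ \cos f,\ \arctan f\in\mathcal K_0$;
- if $f\in\mathcal K_0$ is everywhere positive, then $1/f,\ \sqrt f\in\mathcal K_0$.

This is a countable ring of real-analytic elementary functions, and it contains $\mathbb Q$, $\sqrt2$ and $\pi$. Both $\mathcal K_0$ and $\mathcal E$ are closed under differentiation and composition.

**Definition 1.** Let $K$ be $\mathcal K_0$ or $\mathcal E$. An *integral on $K$* is a class function assigning a surreal number $\int_a^b f$ to $f\in K$ and $a,b\in\mathbf{No}$, subject to the following conditions.

- **(I1)** $\int_a^b(f+g)=\int_a^bf+\int_a^bg$ and $\int_a^bf+\int_b^cf=\int_a^cf$.
- **(I2)** For real $a,b$ it is the Riemann integral. For all $a,b$ we have $\int_a^b1=b-a$ and $\int_a^b2x=b^2-a^2$.
- **(I3)** If $f>0$ on $\mathbb R$ and $a\le b$, then $\int_a^bf\ge0$.
- **(I4)** $\int_a^b(f\circ g)g'=\int_{g^*(a)}^{g^*(b)}f$, where $g^*(x):=g(0)+\int_0^xg'$.

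Apart from the normalization (I2), these are weak forms of the rules (b), (d), (f) and (g) of [7, §2.4], imposed for surreal endpoints.

**Definition 2.** A *Diophantine character* is a homomorphism $\chi$ from $(\mathbf{No},+)$ to the unit circle of $\mathbf{No}[i]$ such that
$$|\chi(x)-1|+|\chi(\sqrt2\,x)-1|\ge x^{-2}\qquad\text{for all infinite }x.\tag{1}$$

The function $e^{ix}$ satisfies this inequality for all large real $x$.

### Organization of the paper

The results are stated in §2, and §3 recalls the facts about $\mathbf{No}$ that we use. Theorem 3 is proved in §4 and Theorem 6 in §5. The consequences for definability and provability are derived in §6.

## 2. Main results

### 2.1. The strength of surreal integration

**Theorem 3.** *$\mathrm{NBG}^-+\mathrm{AC}$ proves that the following are equivalent.*

- *(a) The axiom of global choice.*
- *(b) All continuous functions on real intervals can be extended to the corresponding surreal intervals so that sums, products, compositions, derivatives and inequalities are preserved, and $\exp$, $\log$ and $x^r$ receive their usual surreal meanings. The extensions have a linear, additive, monotone integral that extends the Riemann integral and satisfies both halves of the fundamental theorem, integration by parts and the substitution rule.*
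- *(c) There is an integral on $\mathcal K_0$.*
- *(d) There is an integral on $\mathcal E$.*
- *(e) There is a Diophantine character.*

The implication (a)$\Rightarrow$(b) is a routine variant of Ehrlich's isomorphism between $\mathbf{No}$ and a class-sized hyperreal field [11]. The new content lies in the implications back to (a).

**Corollary 4.** *Let $K$ be $\mathcal K_0$ or $\mathcal E$, and assume ZF is consistent.*

- *(i) A model of ZFC has an integral on $K$ definable without parameters if and only if it satisfies $V=\mathrm{HOD}$. It has one definable with set parameters if and only if it has a global well-ordering so definable.*
- *(ii) The existence of an integral on $K$ is independent of $\mathrm{NBG}^-+\mathrm{AC}$.*
- *(iii) There is no set-theoretic formula of which NBG proves that, for some set parameter, it defines an integral on $K$.*
- *(iv) $\mathrm{NBG}^-$ proves that if there is an integral on $K$, then some set contains exactly one member of each class of $\{0,1\}^{\mathbb N}$ modulo eventual equality.*

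Part (iii) replaces the real parameters of [7] by arbitrary sets, and part (i) shows that the result is optimal. In return, we use more of the rules of integration than the negative theorems of [7] do.

**Note 5.** Condition (e) is very weak. The character need not be continuous or extend $e^{ix}$, and its kernel need not carry any multiplicative structure. The inequality (1) cannot be omitted. The canonical surreal sine and cosine [12] are defined without choice and satisfy the addition formulas, but they give $\chi(\omega)=\chi(\sqrt2\,\omega)=1$.

### 2.2. An obstruction without oscillation

The next result involves neither positivity nor substitution, and concerns evaluation at a single point.

**Theorem 6** ($\mathrm{NBG}^-+\mathrm{DC}$)**.** *There is a $C^\infty$ function $G:\mathbb R^2\to\mathbb R$ with the following properties.*

- *(i) The structure $(\mathbb R,<,+,\cdot,\exp,G)$ is o-minimal.*
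- *(ii) Let $D$ be the real vector space of germs at $+\infty$ spanned by $1$, the $e^{x/k}$ with $k\in\mathbb Z^+$, and the $G(s,\cdot)$ with $s\in\mathbb R$. From any linear map $\mathsf E:D\to\mathbf{No}$ with $\mathsf E(1)\neq0$ one can define a function $\mathbb R\to\mathbb R$ that is neither Baire nor Lebesgue measurable.*

**Note 7.** Part (ii) also applies to integrals. Consider the span of the functions $\partial_xG(s,\cdot)$, the $e^{x/k}$, and the continuous functions that vanish for large $x$. Let $J$ be a linear map from this space to $\mathbf{No}$ which equals $\int_0^\infty$ on functions of the last kind. Then $g\mapsto g(0)+J(g')$ depends only on the germ of $g$ and sends $1$ to $1$.

**Corollary 8.** *If ZF is consistent, then $\mathrm{NBG}^-+\mathrm{DC}$ does not prove that the Hardy field of every o-minimal expansion of $\mathbb R$ in a finite language embeds in $\mathbf{No}$, even as a real vector space.*

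## 3. Surreal numbers: preliminaries

The following facts require no choice; see [5], [15] and [6, §2].

The field $\mathbf{No}$ is real closed. If $L<R$ are subsets of $\mathbf{No}$, there is a unique simplest number between them.

Each surreal number has a unique normal form $\sum_y r_y\omega^y$ with real coefficients. Its *exponents*, the $y$ with $r_y\ne0$, form a set in which every nonempty subset has a greatest element. Every such expression is a normal form. Addition is termwise and the order is lexicographic. We regard elements of $\mathbf{No}[i]^2$ as normal forms with coefficients in $\mathbb C^2$.

A finite $z\in\mathbf{No}[i]$ is infinitely close to a unique complex number $\operatorname{st}z$. Formal power series can be evaluated at infinitesimals, and formal identities are preserved. In particular, the series $\log(1+\varepsilon)$ turns products into sums, and for $\varepsilon\ne0$ it has the same leading term as $\varepsilon$.

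In $\mathbf{No}$, the symbol $O(t)$ denotes a quantity bounded in absolute value by a real multiple of $|t|$.

## 4. Proof of Theorem 3

Clearly (b) implies (c) and (d). We show in §4.1 that each of these implies (e). In §§4.2–4.3 we derive (a) from (e), and in §4.4 we derive (b) from (a). No choice is used in §§4.1–4.2.

### 4.1. From an integral to a character

Let $K$ be $\mathcal K_0$ or $\mathcal E$. The difficulty is that Definition 1 concerns functions of one variable, whereas the addition formula has two.

**Lemma 9.** *Every everywhere positive member of $K$ is a sum of squares in $K$. Moreover, there are $\sigma\in K$ and $C\in\mathbb R$ such that $\sigma'>0$ and*
$$(1+x^2)(1+\cos x)\,|\sigma(x)-2\pi n|\le C\qquad(n\in\mathbb Z,\ |x-2\pi n|\le\pi).\tag{2}$$

*Proof.* For $\mathcal K_0$ the first assertion is immediate. Put
$$A(x,r)=\arctan\frac{r\sin x}{1+r\cos x},\qquad \rho(x)=\frac1{x^2+4},\qquad \sigma(x)=x-2A(x,1-\rho(x)).$$
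With $r=1-\rho$ we have
$$\sigma'=\frac{1-r^2-2r'\sin x}{1+2r\cos x+r^2}>0,$$
because $2|r'|\le\rho<1-r^2$. For $|t|<\pi$ we have $2A(t,1)=t$, and for $\frac12\le r\le1$,
$$|\partial_rA(t,r)|=\frac{|\sin t|}{1+2r\cos t+r^2}\le\frac1{1+\cos t}.$$
Taking $t=x-2\pi n$ gives $(1+\cos x)|\sigma(x)-2\pi n|\le2\rho(x)$, which proves (2).

Now let $f\in\mathcal E$ be positive on $\mathbb R$. Take a Weierstrass product $g$ whose zeros are those of $f$ in the upper half-plane, and put $g^\sharp(z)=\overline{g(\bar z)}$. Then $f/(gg^\sharp)$ has no complex zeros and is positive on $\mathbb R$, so it is a square in $\mathcal E$. Also $gg^\sharp$ is a sum of two squares in $\mathcal E$. This proves the first assertion.

For the second, take
$$\sigma(x)=\pi\sum_{k>0\text{ odd}}\big[\operatorname{erf}(k(x-k\pi))+\operatorname{erf}(k(x+k\pi))\big].$$
The series converges locally uniformly on $\mathbb C$, and $\sigma'>0$ on $\mathbb R$. If $|x-2\pi n|<\pi$, replacing erf by the sign function gives the value $2\pi n$. Hence, with $d_k=|x-k\pi|$,
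$$|\sigma(x)-2\pi n|\le\pi\sum_{k\in\mathbb Z\text{ odd}}e^{-k^2d_k^2}.$$
We have $1+\cos x\le d_k^2$ and $1+x^2=O(k^2(1+d_k^2))$. So the left side of (2) is at most a constant times $\sum_k(1+d_k^2)e^{-d_k^2/2}$, which is bounded in $x$. ∎

Monotonicity and (2) at the points $2\pi n$ show that $\sigma(x)-x$ is bounded. Furthermore,
$$(1+x^2)(1+\cos x)\big(\sigma(\sigma(x)\pm1)-\sigma(x)\big)\quad\text{is bounded on }\mathbb R.\tag{3}$$
To see this, take $n$ as in (2). If $|\sigma(x)-2\pi n|\ge1$, then $(1+x^2)(1+\cos x)\le C$, and the last factor in (3) is bounded. Otherwise $\sigma(x)\pm1$ is within $2$ of $2\pi n$, and we apply (2) both at that point and at $x$.

**Proposition 10.** *If there is an integral on $K$, then $\chi=\cos^*+i\sin^*$ is a Diophantine character.*

*Proof. Step 1: properties of $f\mapsto f^*$.* By (I1) and (I2), this map is additive, $f^*$ extends $f$, and constants, $x$ and $x^2$ receive their usual meanings. By (I4),
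$$(f\circ g)^*(x)=f(g(0))+\int_{g(0)}^{g^*(x)}f'=f^*(g^*(x)).$$
In particular $(g^2)^*=(g^*)^2$, so $f\mapsto f^*$ is a ring homomorphism. By Lemma 9, $f>0$ on $\mathbb R$ implies $f^*\ge0$ on $\mathbf{No}$. Hence $f^*=O(1)$ whenever $f$ is bounded. By (I3), $f'>0$ implies that $f^*$ is nondecreasing.

It follows that $|\chi|=1$. Applying the last observation to $2x\pm\sin x$ and $2x\pm\cos x$ gives
$$|\chi(x)-\chi(y)|\le4|x-y|.\tag{4}$$

*Step 2: the inequality (1).* For real $|x|>\pi$ write $x=2\pi m+\alpha$ and $\sqrt2x=2\pi n+\beta$, with $m,n\in\mathbb Z$ and $|\alpha|,|\beta|\le\pi$. Then $m\neq0$, so
$$1\le|2m^2-n^2|=\frac{|\beta-\sqrt2\alpha|}{2\pi}\,|\sqrt2m+n|.$$
Thus $x^2(\alpha^2+\beta^2)$ is bounded away from $0$. Since $1-\cos t\ge2t^2/\pi^2$ for $|t|\le\pi$, there is a rational $c>0$ with
$$1+x^4(2-\cos x-\cos\sqrt2x)>cx^2\qquad\text{for all }x\in\mathbb R.$$
By Step 1 the weak inequality holds on $\mathbf{No}$. As $|\chi-1|^2=2-2\cos^*$, it implies (1).

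*Step 3: the addition formula.* We adapt Richardson's device of a one-variable curve that is dense in the plane [19].

Call a positive infinite $p$ a *base point* if $\sigma^*(p\pm1)=p+O(p^{-2})$. There is a base point within $O(1)$ of any positive infinite $y$. Indeed, $\cos^*y'\ge0$ for some $y'\in\{y,y+\pi\}$, and by (3) we may take $p=\sigma^*(y')$.

Put $w(x)=x-\sigma(x)$. Since $\sigma^*$ is nondecreasing, at any base point $p$ we have
$$w^*(p+\delta)=\delta+O(p^{-2})\qquad(\delta\in\mathbf{No},\ |\delta|\le1).\tag{5}$$

Let $g(x)=xw(x)$ and $h(x)=xw(x^3)$, and fix $u,v\in\mathbf{No}$. Take any base point $p>2(|u|+|v|)$, and then a base point $q=(p+u/p)^3+O(1)$. Set $x=(q+v/p)^{1/3}$. Then $x=p+u/p+O(p^{-2})$. Applying (5) at $p$ and at $q$ gives
$$g^*(x)=u+O(\eta),\qquad h^*(x)=v+O(\eta),\qquad\text{where }\eta=\frac{1+|u|+|v|}{p}.$$

The addition formulas for $\cos(g+h)$ and $\sin(g+h)$ are identities in $K$. Therefore $\chi(g^*(x)+h^*(x))=\chi(g^*(x))\chi(h^*(x))$. By (4),
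$$|\chi(u+v)-\chi(u)\chi(v)|\le\omega\eta.$$
Base points are cofinal in $\mathbf{No}$, so the left side is $0$. ∎

### 4.2. From a character to a selector

Let $\kappa>0$ be an ordinal and $\lambda$ a limit ordinal. Sequences $s,t\in\mathcal P(\kappa)^\lambda$ are *tail equivalent* if $s_\alpha=t_\alpha$ for all sufficiently large $\alpha<\lambda$. A *tail selector* is a class function that picks one member of each tail equivalence class, for all $\kappa$ and $\lambda$ at once. Such representatives are familiar from infinite hat puzzles [16].

**Proposition 11.** *A tail selector is definable, without further parameters, from any Diophantine character.*

The idea is that (1) lets us turn a decreasing sequence of infinite scales into an increasing sequence of infinitesimal scales. A normal form cannot meet such an increasing sequence cofinally.

*Proof.* Let $S^1\subseteq\mathbb C$ be the unit circle. Define homomorphisms $\tau:\mathbf{No}\to S^1\times S^1$ and $\Lambda:\mathbf{No}\to\mathbf{No}[i]^2$ by
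$$\tau(x)=\big(\operatorname{st}\chi(x),\operatorname{st}\chi(\sqrt2x)\big),\qquad
\Lambda(x)=\Big(\log\frac{\chi(x)}{\operatorname{st}\chi(x)},\ \log\frac{\chi(\sqrt2x)}{\operatorname{st}\chi(\sqrt2x)}\Big).$$
All exponents of $\Lambda(x)$ are negative. By (1):

> (∗) If $x$ has leading exponent $y>0$ and $\tau(x)=(1,1)$, then $\Lambda(x)$ is nonzero and its leading exponent is at least $-2y$.

Fix $\kappa$ and $\lambda$. Let $\Theta$ be the least ordinal that does not inject into the set of functions $\mathcal P(\kappa)^\lambda\to S^1\times S^1$. Let $\mu$ be the ordinal product $\kappa\cdot\Theta$. By an *array* we mean a function $u:\lambda\times\mu\to\mathbb Z$, with rows indexed by $\lambda$.

*Step 1: the scales.* We define positive surreals $y_\alpha$, $\alpha<\lambda$, by recursion, and put
$$[u]=\sum_{\alpha<\lambda,\ j<\mu}u(\alpha,j)\,\omega^{y_\alpha/(j+3)}.$$
At stage $\alpha$, the number $[u]$ is already defined for arrays supported in rows below $\alpha$. Let $y_\alpha$ be the simplest positive number such that

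- $y_\alpha<y_\beta/(j+3)$ for all $\beta<\alpha$ and $j<\mu$;
- for every array $u$ supported in rows below $\alpha$, all exponents of $\Lambda([u])$ are less than $-y_\alpha$.

These conditions impose a set of positive upper bounds, so $y_\alpha$ exists. The first condition makes the exponents $y_\alpha/(j+3)$ strictly decreasing in the lexicographic order of $(\alpha,j)$. Thus $[u]$ is a normal form, and $u\mapsto[u]$ is additive and injective.

*Step 2: removing the standard parts.* For $s\in\mathcal P(\kappa)^\lambda$ and $\xi<\Theta$, let $s^\xi$ be the indicator array of
$$\{(\alpha,\kappa\cdot\xi+j):\alpha<\lambda,\ j\in s_\alpha\}.$$
By the choice of $\Theta$, there are $\xi<\xi'<\Theta$ such that $\tau([s^\xi])=\tau([s^{\xi'}])$ for every $s$. Take the lexicographically least such pair, and put
$$x(s)=[s^\xi]-[s^{\xi'}].$$
Then $\tau(x(s))=(1,1)$ for all $s$. Also $x(s)-x(t)=[u]$ for an array $u$ whose nonzero rows are exactly the $\alpha$ with $s_\alpha\ne t_\alpha$.

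*Step 3: the representatives.* For $\alpha<\lambda$ let
$$U_\alpha=\{e\in\mathbf{No}:-y_\alpha\le e<-y_\beta\text{ for some }\beta<\lambda\}.$$
Call $s$ *$\alpha$-reduced* if $s_\beta=\varnothing$ for all $\beta<\alpha$ and $\Lambda(x(s))$ has no exponent in $U_\alpha$.

Every tail class has an $\alpha$-reduced member for some $\alpha$. Indeed, take any $s$ in the class, and consider the exponents of $\Lambda(x(s))$ that lie below some $-y_\beta$. If there are any, there is a greatest. Hence all of them lie below a single $-y_\alpha$. Obtain $t$ from $s$ by replacing the entries before $\alpha$ with $\varnothing$. By Step 1, all exponents of $\Lambda(x(s)-x(t))$ are below $-y_\alpha$. So $t$ is $\alpha$-reduced.

For each $\alpha$, a tail class has at most one $\alpha$-reduced member. Suppose $s\ne t$ were two. Then $z=x(s)-x(t)$ comes from a nonzero array supported in the rows $[\alpha,\beta)$, for some $\beta<\lambda$. The leading exponent of $z$ is positive and at most $y_\alpha/3$. By (∗), $\Lambda(z)$ has a leading exponent $e\ge-2y_\alpha/3$. By Step 1, $e<-y_\beta$. Thus $e\in U_\alpha$. This is impossible, since neither $\Lambda(x(s))$ nor $\Lambda(x(t))$ has an exponent in $U_\alpha$.

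From each class we now select its $\alpha$-reduced member, for the least $\alpha$ for which there is one. ∎

### 4.3. From a selector to global choice

We use the following theorem of ZFC, due to Shelah [21]; see also [4].

> If $\kappa$ is a singular strong limit cardinal of uncountable cofinality, then there is $x\subseteq\kappa$ with $\mathcal P(\kappa)\subseteq\mathrm{HOD}_x$.

Here $\mathrm{HOD}_x$ is the class of sets hereditarily definable from ordinals and $x$. It has a well-ordering $<_x$ that is uniformly definable from $x$.

**Proposition 12.** *Assume AC. A global choice function is definable, without further parameters, from any tail selector.*

*Proof.* Fix $\kappa$ as in Shelah's theorem, and let
$$W=\{x\subseteq\kappa:\mathcal P(\kappa)\subseteq\mathrm{HOD}_x\}.$$
Then $W\neq\varnothing$, and $<_x$ well-orders $W$ for every $x\in W$. We shall single out one member of $W$.

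We define idempotent maps $r_\alpha:W\to W$ by recursion. Write $x\mathrel{E_\alpha}y$ for $r_\alpha(x)=r_\alpha(y)$. These equivalence relations will increase with $\alpha$. Idempotence says that $r_\alpha(x)\mathrel{E_\alpha}x$. Let $r_0$ be the identity.

*Successor stages.* If $S=r_\alpha[W]$ is a singleton, stop. Otherwise take the least $j<\kappa$ for which $S'=\{x\in S:j\in x\}$ is a nonempty proper subset of $S$. Let $p:S\to S'$ fix each member of $S'$ and send every other $x$ to the $<_x$-least member of $S'$. Put $r_{\alpha+1}=p\circ r_\alpha$. This map is idempotent, and $E_{\alpha+1}\supsetneq E_\alpha$.

*Limit stages.* At a limit $\lambda$, let $E=\bigcup_{\alpha<\lambda}E_\alpha$, and let $C$ be a class of $E$. The sequences $(r_\alpha(x))_{\alpha<\lambda}$ for $x\in C$ are all tail equivalent, and their entries belong to $C$. Let $t$ be the selected member of their tail class. Then $t_\alpha\in C$ for all large $\alpha$. Let $r_\lambda$ send all of $C$ to the first entry of $t$ that belongs to $C$. This map is idempotent, and $E_\lambda=E$.

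The relations $E_\alpha$ are strictly increasing subsets of $W\times W$, so the recursion stops. It yields an element $x_\kappa\in W$, and hence a well-ordering $<_{x_\kappa}$ of $\mathcal P(\kappa)$, uniformly in $\kappa$.

There are arbitrarily large cardinals $\kappa$ of the required kind. By AC, every set $z$ is coded by a subset of one of them: use the Gödel pairing function to code a copy of the membership relation on the transitive closure of $\{z\}$. Assign to $z$ the least such $\kappa$ and its $<_{x_\kappa}$-least code. Ordering these pairs lexicographically well-orders the universe. ∎

Propositions 11 and 12 prove (e)$\Rightarrow$(a).

### 4.4. From global choice to an integral

Let $M_0$ be $\mathbb R$ equipped with all finitary functions and relations. Using a global well-ordering, build an elementary chain $(M_\alpha)_{\alpha\in\mathrm{On}}$ of set structures in which $M_{\alpha+1}$ fills every cut of $M_\alpha$. Its union $M$ has an element between any two subsets $L<R$.

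The theory of $\mathbb R_{\mathrm{an},\exp}$ is o-minimal. With a symbol for $\log$, it has quantifier elimination and a universal axiomatization [10]. With its usual exponential and restricted analytic functions, $\mathbf{No}$ is an elementary extension of $\mathbb R_{\mathrm{an},\exp}$ [9].

In this language, the type of an element over a substructure not containing it is therefore determined by its cut. Both $M$ and $\mathbf{No}$ fill all cuts of their set-sized substructures. A back-and-forth construction of length $\mathrm{On}$, starting from the identity on $\mathbb R$, gives an isomorphism $M\to\mathbf{No}$ for this language.

Transport the rest of the structure of $M$ to $\mathbf{No}$, and let $f^*$ be the resulting interpretation of $f$. For continuous $f$ with primitive $F$, put $\int_a^bf=F^*(b)-F^*(a)$. For given functions, each rule in (b) is a first-order statement true in $M_0$, so it holds in $\mathbf{No}$. The isomorphism respects $\exp$, and hence $\log$ and $x^r$. This completes the proof of Theorem 3. ∎

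## 5. Proof of Theorem 6

We hide a divergent series of constants behind a generic series of slowly growing exponentials. First-order formulas cannot separate the two series, but normal forms can.

Genericity was used to produce o-minimal structures by Le Gal [17]. Our passage from regular zeros to o-minimality follows Lion [18] and Wilkie [23]. Chernikov, Kaplan and Padgett [3] take the same route, also using Hermite interpolation, for a different function.

### 5.1. The function $G$

The structure $\mathbb R_{\exp}$ is o-minimal [22]. We use its dimension theory [8], and the rank $\operatorname{rk}$ given by definable closure.

The definable closure of a finite set is countable. We may therefore choose matrices $b_n\in[0,1]^{n\times n}$, $n\ge1$, whose entries, taken together, are independent. Fix a $C^\infty$ function $\psi$, definable in $\mathbb R_{\exp}$ without parameters, that is $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$.

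Let $T_k$ be the Chebyshev polynomial, so that $T_k(\cos t)=\cos kt$. Put
$$A_n=2^{3^n},\qquad \varepsilon_{n,q}=\frac1{n^2+q}\quad(0\le q<n),\qquad\gamma_n=\frac1{n^2+n}.$$
Note that $\gamma_n<\varepsilon_{n,q}$. For $y\in\mathbb R^{n\times n}$ let
$$H_n(u,x;y)=\psi(x-4^n)\Big(A_nT_{2n+1}(u)+\sum_{0\le p,q<n}y_{pq}\,u^pe^{\varepsilon_{n,q}x}\Big).$$
Define
$$F(a,x)=\sum_{n\ge1}H_n(T_{2^n}(a),x;b_n),\qquad G(s,x)=F\Big(\frac{2s}{1+s^2},x\Big).$$
The sum is locally finite, so $G$ is smooth.

The terms of $F$ after the $n$th add up to $R_n(T_{2^n}(a),x)$, where
$$R_n(u,x)=\sum_{m>n}H_m(T_{2^{m-n}}(u),x;b_m).$$
We claim that
$$|\partial_u^i\partial_x^jR_n(u,x)|\le C_{n,i,j}\,e^{\gamma_nx}\qquad(|u|\le1,\ x\in\mathbb R).\tag{6}$$
The $m$th summand vanishes for $x\le4^m$. For $x\ge4^m$, Markov's inequality for polynomials bounds its derivative by
$$C_j(m^2+1)A_m\big((2m+1)2^m\big)^{2i}e^{x/m^2}.$$
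Since $\gamma_n-m^{-2}\ge m^{-3}$, in this range $e^{x/m^2}\le e^{\gamma_nx}e^{-4^m/m^3}$. Summing over $m$ proves (6).

**Lemma 13.** *Let $n\ge r(d+1)$. There are $C,\eta>0$ with the following property. For any $X\ge0$ and any $r$ points of $[-1,1]\times[X,\infty)$, there is $\delta\in\mathbb R^{n\times n}$ with $\|\delta\|\le Ce^{-\eta X}$ such that all derivatives $\partial_u^i\partial_x^j$, $0\le i,j\le d$, of*
$$R_n(u,x)-\sum_{p,q<n}\delta_{pq}u^pe^{\varepsilon_{n,q}x}$$
*vanish at these points.*

*Proof.* Choose $n$ nodes in $[-1,1]$, counted with multiplicity, among which each given $u$-coordinate occurs at least $d+1$ times. Choose $n$ nodes in $[X,\infty)$ in the same way for the $x$-coordinates.

Let $\sum_{p<n}f_p(x)u^p$ be the Hermite interpolant of $R_n(\cdot,x)$ at the $u$-nodes. Divided differences are bounded by derivatives and commute with $\partial_x$. Newton's formula and (6) therefore give $|f_p^{(j)}(x)|\le Ce^{\gamma_nx}$ for $j<n$, with $C$ independent of the nodes.

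Suppose $f_p-\sum_q\delta_{pq}e^{\varepsilon_{n,q}x}$ vanishes at the $x$-nodes, with multiplicity. Fix $q$ and apply the operator $\prod_{q'\ne q}(d/dx-\varepsilon_{n,q'})$. By Rolle's theorem the result has a zero $\xi\ge X$. Hence
$$|\delta_{pq}|\le C'e^{(\gamma_n-\varepsilon_{n,q})\xi}\le C'e^{(\gamma_n-\varepsilon_{n,q})X}.$$
The same argument with $f_p$ replaced by $0$ shows that this square linear interpolation problem has trivial kernel. It therefore has a solution, and the solution satisfies the bound. ∎

### 5.2. O-minimality

Let $\mathcal A_m$ be the real algebra of functions on $\mathbb R^m$ generated by the coordinates $z_k$, the functions $e^{z_k}$, and the functions $(\partial_s^i\partial_x^jG)(z_k,z_l)$. It is closed under partial differentiation. A zero of a square system is *regular* if the Jacobian matrix is invertible there.

**Lemma 14.** *Every $\Phi\in(\mathcal A_m)^m$ has finitely many regular zeros.*

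*Proof.* Write $\Phi$ in terms of the generators, and let $c$ be the finite tuple of real coefficients used. Suppose that derivatives of $G$ occur at $r$ pairs of variables, with orders $i,j<d$.

Assume that $z^1,z^2,\dots$ are distinct regular zeros. After passing to a subsequence, each coordinate is either bounded above by a fixed $M$ or tends to $+\infty$.

Take any $n\ge r(d+1)$ with $4^n>M$. Let $G^{n,y}$ be obtained from $G$ by keeping only the first $n$ terms of the series and replacing $b_n$ by $y$. Let $\Phi^{n,y}$ be the corresponding system. As a family in $y$, it is definable in $\mathbb R_{\exp}$ over $c,b_1,\dots,b_{n-1}$.

For $x<4^n$ we have $G^{n,y}=G$, whatever $y$ is. For $x>4^n+1$,
$$G-G^{n,y}=R_n(u,x)-\sum_{p,q<n}(y-b_n)_{pq}u^pe^{\varepsilon_{n,q}x},\qquad u=T_{2^n}\Big(\frac{2s}{1+s^2}\Big).$$
Apply Lemma 13 to those pairs of coordinates of $z^\nu$ whose second entry tends to $+\infty$. We obtain $y^\nu\to b_n$ such that, for large $\nu$, the systems $\Phi$ and $\Phi^{n,y^\nu}$ have the same value and the same Jacobian at $z^\nu$. Thus $z^\nu$ is a regular zero of $\Phi^{n,y^\nu}$.

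For each $y$, the regular zeros of $\Phi^{n,y}$ form a discrete definable set, so there are finitely many. If no coordinate of $z^\nu$ tends to $+\infty$, we may take $y^\nu=b_n$, which is already a contradiction.

Otherwise, let $N(y)$ be the largest norm of a regular zero of $\Phi^{n,y}$, or $0$ if there is none. This definable function is unbounded near $b_n$, so it is discontinuous at $b_n$. Its set of discontinuities has dimension less than $n^2$. Consequently
$$\operatorname{rk}(b_n\mid c,b_1,\dots,b_{n-1})\le n^2-1.$$
This holds for all large $n$. By additivity of rank,
$$\sum_{k\le n}k^2-\operatorname{rk}(b_1,\dots,b_n\mid c)\longrightarrow\infty.$$
But the entries of the $b_k$ are independent, so this difference is at most the length of $c$. This is a contradiction. ∎

The next lemma is an instance of Lion's theorem [18]. We include the argument.

**Lemma 15.** *For $\Phi\in(\mathcal A_{m+p})^m$, the number of regular zeros of $\Phi(\cdot,c)$ is bounded independently of $c\in\mathbb R^p$.*

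*Proof.* We use induction on $p$, for all $m$ at once. The case $p=0$ is Lemma 14. Write $c=(c',t)$ with $t\in\mathbb R$, and put
$$\Gamma_{c'}=\{(z,t,w):\Phi(z,c',t)=0,\ \ w\det\partial_z\Phi(z,c',t)=1\}.$$
This is a closed one-dimensional submanifold of $\mathbb R^{m+2}$ on which $t$ is a local coordinate. So $t$ is injective on each component. The number of regular zeros of $\Phi(\cdot,c)$ is therefore at most the number of components of $\Gamma_{c'}$.

By the theorems of Sard and Fubini, there is a point $v$ such that, for almost all $c'$, the squared distance from $v$ has only nondegenerate critical points on $\Gamma_{c'}$. Each component contains a critical point, namely a point of that component nearest to $v$.

Take the $m+1$ functions defining $\Gamma_{c'}$, and adjoin the Jacobian determinant of these functions together with the squared distance. The nondegenerate critical points are regular zeros of this square system, which has only the $p-1$ parameters $c'$. Induction gives a bound for almost all $c'$. Regular zeros persist under small changes of $c$, so the bound holds for all $c$. ∎

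*Proof of Theorem 6(i).* By Wilkie's theorem of the complement [23, Theorem 1.9] (see also [2]), an expansion of the real ordered field by total $C^\infty$ functions is o-minimal if the sets in each quantifier-free definable family have a bounded number of connected components.

In our structure, each such family is a projection of a family $Z_c=\{z:g(z,c)=0\}$ with $g\in\mathcal A_{m+p}$. To see this, introduce new variables for subterms and for inequalities. It is thus enough to bound the number of components of $Z_c$.

Take $N$ points in distinct components of $Z_c$, all of norm less than $R$. Let
$$g_\delta=g(\cdot,c)^2+\delta(\|z\|^2-R^2).$$
As $\delta\downarrow0$, the compact sets $\{g_\delta\le0\}$ decrease to $Z_c\cap\{\|z\|\le R\}$. For small $\delta$, the $N$ points therefore lie in distinct bounded components of $\{g_\delta<0\}$. For small generic $v$, the function $g_\delta(z)+v\cdot z$ has a nondegenerate minimum in each of these components. Lemma 15, applied to its gradient with parameters $(c,\delta,v)$, bounds $N$. ∎

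### 5.3. The obstruction

*Proof of Theorem 6(ii).* Let $r\omega^y$ be the leading term of $\mathsf E(1)$. For $f\in D$, let $\ell(f)$ be the coefficient of $\omega^y$ in $\mathsf E(f)$, divided by $r$. Then $\ell:D\to\mathbb R$ is linear and $\ell(1)=1$. Define
$$\varphi(t)=\ell\big(F(\cos t,\cdot)\big),\qquad\Delta_m(t)=\varphi(t+2^{-m}\pi)-\varphi(t).$$

The terms of $F(\cos t,\cdot)$ with $n>m$ are unchanged when $t$ is increased by $2^{-m}\pi$. Each cutoff $\psi(x-4^n)$ has germ $1$. Linearity, applied to a finite sum, gives
$$\Delta_m(t)=\sum_{n\le m}\big(Q_n(2^nt+2^{n-m}\pi)-Q_n(2^nt)\big),$$
where
$$Q_n(t)=A_n\cos\big((2n+1)t\big)+\sum_{p,q<n}(b_n)_{pq}\,\ell(e^{\varepsilon_{n,q}x})\cos^pt.$$
Thus $\Delta_m$ is a trigonometric polynomial of degree $N_m=(2m+1)2^m$, with top term $-2A_m\cos N_mt$. Hence
$$|\Delta_m(t)|=A_m\prod_{k=1}^{2N_m}|e^{it}-\zeta_k|$$
for some $\zeta_k\in\mathbb C$.

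The integral over $[0,2\pi]$ of the negative part of $\log|e^{it}-\zeta|$ is at most a constant $C$ independent of $\zeta$. Let $B_m=\{t\in[0,2\pi]:|\Delta_m(t)|\le1\}$. Integrating $\log|\Delta_m|$ over $B_m$ gives
$$\operatorname{meas}(B_m)\le\frac{2CN_m}{3^m\log2}\longrightarrow0.\tag{7}$$

If $\varphi$ were Lebesgue measurable, then $\Delta_m$ would tend to $0$ in measure on $[0,2\pi]$, contradicting (7).

If $\varphi$ were Baire measurable, it would be within $\frac12$ of a constant on a comeager subset of some interval $I\subseteq[0,2\pi]$. For all large $m$ we would then have $|\Delta_m|\le1$ on a dense subset of the left half of $I$. By continuity of $\Delta_m$, this would hold on the whole left half, again contradicting (7). ∎

## 6. Logical issues

Integrals, characters and tail selectors are class functions with set values. Every recursion above produces a set at each stage, by a formula with only set quantifiers. The arguments can therefore be carried out in $\mathrm{NBG}^-$ with the choice principles indicated. In particular, they apply to any model of ZFC together with its definable classes.

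*Proof of Corollary 4.* Propositions 10–12 define a global well-ordering from an integral, and §4.4 defines an integral from a global well-ordering. Neither construction introduces a parameter. A well-ordering of the universe is definable without parameters exactly when $V=\mathrm{HOD}$, so (i) follows.

By a result of Easton, there are models of ZFC with no global well-ordering definable from set parameters; see [13]. With its definable classes, such a model satisfies $\mathrm{NBG}^-+\mathrm{AC}$ and has no integral on $K$. Every model of NBG has one. This proves (ii).

The assertion that a given formula defines an integral for some parameter is a sentence of set theory. NBG is conservative over ZFC [13], so the same models prove (iii).

Part (iv) follows from Propositions 10 and 11 with $\kappa=1$ and $\lambda=\omega$. ∎

*Proof of Corollary 8.* Shelah [20] showed that if ZF is consistent, then so is ZF + DC + "every set of reals has the Baire property". Take a model of this theory with its definable classes. By Theorem 6, it has no injective linear map $D\to\mathbf{No}$. But $D$ is a subspace of the Hardy field of $(\mathbb R,<,+,\cdot,\exp,G)$. ∎

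**Note 16.** In passing from an integral to global choice, AC is used only in Proposition 12. We have not determined whether the existence of an integral on $\mathcal K_0$ implies AC over $\mathrm{NBG}^-$.
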